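\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage{mdframed}
\newmdenv[linewidth=1pt,skipabove=8pt,skipbelow=8pt]{mybox}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calW}{\mathcal W}
\newcommand{\p}{\partial}
\newcommand{\rd}{\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[A short proof of leader-follower mean-field limits]{A short proof of the micro-macro and macro-macro limits for controlled leader-follower systems}
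\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albi, Choi, Piu, and Song established two quantitative mean-field limits for a leader-follower system with feedback control, one from particles to a particle-fluid model and one from that model to a two-fluid model. We deduce both theorems from a single estimate for ordinary differential equations. Each agent is compared with the tracer that starts at its position and is carried by the limiting flow. The bounds on the modulated energies then follow from the triangle inequality, and these energies are never differentiated.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Leader-follower models describe a large group that is steered through a subgroup of informed agents. Such a group is expensive to simulate and to control, so one would like to replace one or both populations by a continuum, with a bound on the resulting error. We refer to \cite{ACPS,FPR} for the modeling background.

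Albi, Choi, Piu, and Song \cite{ACPS} consider $N$ leaders at positions $x_i$ and $M$ followers at positions $y_j$. The $i$th leader has a target $\xi_i$ and is subject to the feedback control
\[
\mathsf u_i=-(1-\alpha)(x_i-\xi_i)-\alpha\Big(x_i-\frac1M\sum_{j=1}^M y_j\Big),\qquad \alpha\in[0,1].
\]
Their two main theorems state that the followers become a pressureless fluid as $M\to\infty$, and that the leaders then become a fluid indexed by the target as $N\to\infty$. In both limits the error is a sum of squared first-order Wasserstein distances and quadratic velocity errors, and it is bounded by a multiple of its initial value.

The goal of this paper is to prove both theorems by one short argument. Beyond the method of characteristics and Gr\"onwall's lemma, we use only two basic facts about the Wasserstein distance: optimal couplings exist, and convergence in this distance implies narrow convergence \cite[Theorems 4.1 and 6.9]{V}. No result of \cite{ACPS} is used.

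Section \ref{sec:main} contains the statements and a discussion of earlier work. In Section \ref{sec:stab}, we write the three models as one system of Newton's equations and prove the stability estimate. Sections \ref{sec:first} and \ref{sec:second} apply it to the two limits.

\section{The two mean-field limits}\label{sec:main}

Let $\Omega=\R^d$ or $\T^d$, and write $\langle x\rangle_\rho=\int_\Omega x\,\rho(\rd x)$. With $\varrho_L=\frac1N\sum_i\delta_{x_i}$ and $\varrho_F=\frac1M\sum_j\delta_{y_j}$, the microscopic system is
\begin{mybox}
\begin{equation}\label{eq:mimi}
\begin{aligned}
\dot x_i&=v_i, & \dot v_i&=-(1-\alpha)(x_i-\xi_i)-\alpha(x_i-\langle x\rangle_{\varrho_F})-v_i-\nabla W_L*\varrho_L(x_i),\\
\dot y_j&=w_j, & \dot w_j&=-\nabla W_F*\varrho_F(y_j)-\nabla W_C*\varrho_L(y_j)+\frac1N\sum_{i=1}^N\phi(y_j-x_i)(v_i-w_j).
\end{aligned}
\end{equation}
\end{mybox}
The micro-macro system has the same targets. With $\varrho_L^N=\frac1N\sum_i\delta_{x_i^N}$, it is
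\begin{mybox}
\begin{equation}\label{eq:mima}
\begin{aligned}
&\dot x_i^N=v_i^N,\qquad \dot v_i^N=-(1-\alpha)(x_i^N-\xi_i)-\alpha(x_i^N-\langle x\rangle_{\rho_F^N})-v_i^N-\nabla W_L*\varrho_L^N(x_i^N),\\
&\p_t\rho_F^N+\nabla\cdot(\rho_F^Nu_F^N)=0,\\
&\p_t(\rho_F^Nu_F^N)+\nabla\cdot(\rho_F^Nu_F^N\otimes u_F^N)\\
&\qquad=\rho_F^N\Big(-\nabla W_F*\rho_F^N-\nabla W_C*\varrho_L^N+\frac1N\sum_{i=1}^N\phi(x-x_i^N)(v_i^N-u_F^N)\Big).
\end{aligned}
\end{equation}
\end{mybox}
In the macro-macro system, the targets are distributed according to a probability measure $g$, and the leader fields depend on $(x,\xi)\in\Omega\times\supp g$. With $\bar\sigma=\bar\rho_L\,\rd x\,g(\rd\xi)$ and $\bar r_L=\int\bar\rho_L\,g(\rd\xi)$, it is
\begin{mybox}
\begin{equation}\label{eq:mama}
\begin{aligned}
&\p_t\bar\rho_L+\nabla\cdot(\bar\rho_L\bar u_L)=0,\qquad \p_t\bar\rho_F+\nabla\cdot(\bar\rho_F\bar u_F)=0,\\
&\p_t(\bar\rho_L\bar u_L)+\nabla\cdot(\bar\rho_L\bar u_L\otimes\bar u_L)
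=\bar\rho_L\big(-(1-\alpha)(x-\xi)-\alpha(x-\langle x\rangle_{\bar\rho_F})-\bar u_L-\nabla W_L*\bar r_L\big),\\
&\p_t(\bar\rho_F\bar u_F)+\nabla\cdot(\bar\rho_F\bar u_F\otimes\bar u_F)\\
&\qquad=\bar\rho_F\Big(-\nabla W_F*\bar\rho_F-\nabla W_C*\bar r_L+\iint\phi(x-y)\big(\bar u_L(y,\xi)-\bar u_F(x)\big)\,\bar\sigma(\rd y\,\rd\xi)\Big).
\end{aligned}
\end{equation}
\end{mybox}

We work under the assumptions of \cite{ACPS}, except that their lower bounds on $W_L$ and $W_F$ are not needed:
\begin{itemize}
\item[{\bf (A1)}] $W_L$, $W_F$, and $W_C$ are even.
\item[{\bf (A2)}] $W_L,W_F,W_C\in C^2(\Omega)$, with gradients in $\calW^{1,\infty}(\Omega)$.
\item[{\bf (A3)}] $\phi\in C^1\cap\calW^{1,\infty}(\Omega)$.
\item[{\bf (A4)}] $|x|\phi$ and $|x||\nabla\phi|$ are bounded.
\end{itemize}
Assumption {\bf (A1)} serves only to put the particle forces of \cite{ACPS} in the convolution form above. The argument of $\phi$ appears there with both signs, so $\phi$ is tacitly even. We use one sign throughout.

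We next fix some conventions. A \emph{classical solution} has $C^2$ particle trajectories, and its densities and velocities are $C^1$ in $(t,x)$ and Borel in $\xi$. Each population has mass one and a finite first moment. For the \emph{limiting} solution in each theorem, the momentum equations hold at every point after division by the density. This is how they are used in \cite{ACPS}, and it is automatic for the positive densities considered in \cite[Appendix A]{ACPS} and \cite{CC}.

On $\T^d$, the expression $|x-y|$ denotes the distance. The estimates of \cite{ACPS} treat the coordinate in the control and in $\langle x\rangle$ as a Lipschitz function of the point. Accordingly, on $\T^d$ it stands for any fixed Lipschitz map into $\R^d$, on which our constants may depend.

We write $d_1$ for the first-order Wasserstein distance, equip $\Omega\times\Omega$ with the sum of the two distances, and set $\|\rho\|_{L^1_2}=\int(1+|x|^2)\rho\,\rd x$. Convergence in $L^\infty(0,T;E^*)$ will be proved in the following form: the pairing with each test function in $E$ converges uniformly in $t\in[0,T]$. For $E=\calW^{1,\infty}$ and $E=C^1\cap\calW^{1,\infty}$, it is also uniform over the unit ball of $E$.

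The error in the first limit is
\[
\calF^M(t):=d_1^2(\varrho_F,\rho_F^N)+\frac1M\sum_{j=1}^M|w_j-u_F^N(t,y_j)|^2+\frac1N\sum_{i=1}^N\big(|x_i-x_i^N|^2+|v_i-v_i^N|^2\big).
\]

\begin{theorem}[Micro-micro to micro-macro]\label{thm:1}
Assume {\bf (A1)}--{\bf (A3)}. Consider classical solutions of \eqref{eq:mimi} and \eqref{eq:mima} on $[0,T]$, with
\[
\rho_F^N\in L^\infty(0,T;L^1_2(\Omega)),\qquad u_F^N\in L^\infty(0,T;\calW^{1,\infty}(\Omega)).
\]
Then
\begin{equation}\label{eq:est1}
\calF^M(t)\le C\calF^M(0),\qquad 0\le t\le T.
\end{equation}
The constant is independent of $N$ and $M$: it depends only on $d$, $T$, the norms in {\bf (A2)}--{\bf (A3)}, and an upper bound for the two norms above and for $\frac1N\sum_i(|x_i^N(0)|^2+|v_i^N(0)|^2+|\xi_i|^2)$.

If $\calF^M(0)\to0$ as $M\to\infty$, then $\sup_{[0,T]}\calF^M\to0$, and
\begin{align*}
&\varrho_F\weakto\rho_F^N &&\text{in }L^\infty(0,T;C_b(\Omega)^*),\\
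&\frac1M\sum_jw_j\delta_{y_j}\weakto\rho_F^Nu_F^N,\quad \frac1M\sum_jw_j\otimes w_j\,\delta_{y_j}\weakto\rho_F^Nu_F^N\otimes u_F^N &&\text{in }L^\infty(0,T;\calW^{1,\infty}(\Omega)^*),\\
&\frac1M\sum_j\delta_{(y_j,w_j)}\weakto\rho_F^N\delta_{u_F^N} &&\text{in }L^\infty(0,T;\calW^{1,\infty}(\Omega\times\R^d)^*).
\end{align*}
\end{theorem}

For the second limit, we set $\sigma^N=\frac1N\sum_i\delta_{(x_i^N,\xi_i)}$ and
\[
\calG^N(t):=d_1^2(\rho_F^N,\bar\rho_F)+\int_\Omega\rho_F^N|u_F^N-\bar u_F|^2\,\rd x+d_1^2(\sigma^N,\bar\sigma)+\frac1N\sum_{i=1}^N|v_i^N-\bar u_L(t,x_i^N,\xi_i)|^2.
\]

\begin{theorem}[Micro-macro to macro-macro]\label{thm:2}
Assume {\bf (A1)}--{\bf (A4)} and $\xi_i\in\supp g$ for all $i$. Consider classical solutions of \eqref{eq:mima} and \eqref{eq:mama} on $[0,T]$, with
\[
\bar\rho_F\in L^\infty(0,T;L^1_2(\Omega)),\qquad \bar u_F\in L^\infty(0,T;\calW^{1,\infty}(\Omega)).
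\]
Suppose that $\bar u_L$ is Lipschitz in $(x,\xi)$, uniformly in $t$, and bounded on $[0,T]\times B\times\supp g$ for every bounded $B\subset\Omega$. Then
\begin{equation}\label{eq:est2}
\calG^N(t)\le C\calG^N(0),\qquad 0\le t\le T,
\end{equation}
where $C$ depends only on $d$, $T$, the kernels, and the solution of \eqref{eq:mama}.

If $\calG^N(0)\to0$ as $N\to\infty$, then
\begin{align*}
&\varrho_L^N\weakto\bar r_L,\qquad \rho_F^N\weakto\bar\rho_F &&\text{in }L^\infty(0,T;C_b(\Omega)^*),\\
&\frac1N\sum_iv_i^N\delta_{x_i^N}\weakto\int\bar\rho_L\bar u_L\,g(\rd\xi) &&\text{in }L^\infty(0,T;C_c^1(\Omega)^*),\\
&\frac1N\sum_iv_i^N\otimes v_i^N\,\delta_{x_i^N}\weakto\int\bar\rho_L\bar u_L\otimes\bar u_L\,g(\rd\xi) &&\text{in }L^\infty(0,T;C_c^1(\Omega)^*),\\
&\rho_F^Nu_F^N\weakto\bar\rho_F\bar u_F,\qquad \rho_F^Nu_F^N\otimes u_F^N\weakto\bar\rho_F\bar u_F\otimes\bar u_F &&\text{in }L^\infty(0,T;C_c^1(\Omega)^*),\\
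&\frac1N\sum_i\delta_{(x_i^N,v_i^N)}\weakto\int\bar\rho_L\delta_{\bar u_L}\,g(\rd\xi) &&\text{in }L^\infty(0,T;(C^1\cap\calW^{1,\infty}(\Omega\times\R^d))^*).
\end{align*}
\end{theorem}

\begin{remark}
These are Theorems 2.1 and 2.3 of \cite{ACPS}. The condition $\calG^N(0)\to0$ combines their compatibility condition with their assumption on the initial data, and the Lipschitz condition in $\xi$ is the one explained in their Remark 2.5. In Theorem \ref{thm:1}, we have listed the quantities through which $N$ can enter the constant. Bounds on $u_F^N$ and on the initial moments enter in \cite{ACPS} as well. We use the assumed boundedness of $u_F^N$ already in \eqref{eq:est1}, whereas the argument there needs it only for the convergences.
\end{remark}

\begin{remark}
The last step in the proof of \cite[Lemma 4.4]{ACPS} absorbs the second moment of $\rho_F^N$ into a constant independent of $N$. The hypotheses provide such a bound only for $\bar\rho_F$. The truncation in \eqref{eq:trunc} below makes the extra bound unnecessary.
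\end{remark}

Mean-field limits for Lipschitz forces go back to Braun and Hepp \cite{BH} and Dobrushin \cite{D}. Comparing each particle with a trajectory driven by the limiting field is a standard device, see Sznitman \cite{Sz} and Lazarovici and Pickl \cite{LP}. Wasserstein estimates of this kind were developed for alignment models in \cite{CCR,NP}, for leaders coupled to kinetic followers in \cite{FPR}, and for labeled agents in \cite{PT}. Recently, Carrillo, Choi, and Tadmor \cite{CCT} took the Lagrangian equations of a single aligning population as the primary object and obtained, among other results, mean-field estimates toward the mono-kinetic limit.

The estimates \eqref{eq:est1} and \eqref{eq:est2} belong to a second line of work, the modulated energy method of Duerinckx and Serfaty \cite{S} and of Carrillo and Choi \cite{CC}. The proof in \cite{ACPS} follows this method and treats the two limits separately. It uses a moment bound, an $\ell^2$ estimate for the leaders, three differential inequalities for modulated energies, and three lemmas bounding Wasserstein distances by these energies.

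Our proof returns to the first line of work. A direct coupling does not give the theorems, because they mix two exponents. In $L^1$ it does not control the quadratic velocity error, and in $L^2$ it requires the initial densities to be close in the second-order Wasserstein distance. We therefore insert a third trajectory:
\[
\text{agent }Y\quad\overset{L^2}{\longleftrightarrow}\quad\text{tracer }\tilde Y\quad\overset{L^1}{\longleftrightarrow}\quad\text{limiting agent }\bar Y.
\]
The tracer starts at $Y(0)$ and follows the limiting velocity field. It stays close to $\bar Y$ because both are characteristics of one Lipschitz field. It stays close to $Y$ because both obey Newton's law, with forces that differ by the $L^1$ error.

Such characteristics already appear in \cite[Lemma 4.2]{ACPS}, which adapts an argument from \cite{CC}, but only their positions are used there. Our observation is that comparing their accelerations with those of the agents replaces all the lemmas listed above by Proposition \ref{prop:stab}. We use {\bf (A4)} for the same purpose as \cite{ACPS}, namely to offset the linear growth of $\bar u_L$.

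\section{Stability along trajectories}\label{sec:stab}

\subsection{Lagrangian form of the three systems}

We describe a solution by a random leader trajectory $X(t)$ with target $\Xi$ and a random follower trajectory $Y(t)$. In a discrete population, we choose an agent uniformly at random. In a fluid population, we draw $Y(0)$, or $(X(0),\Xi)$, from the initial distribution and follow the characteristic of the velocity field. We write $\|\cdot\|_p=(\E|\cdot|^p)^{1/p}$ and often omit the time variable.

\begin{lemma}\label{lem:lag}
For each solution in Theorems \ref{thm:1} and \ref{thm:2}, the laws of $(X(t),\Xi)$ and $Y(t)$ are the distributions of the two populations at time $t$, and
\begin{equation}\label{eq:newton}
\ddot X=-\dot X-X+(1-\alpha)\Xi+A(X),\qquad \ddot Y=B(Y)+b(Y)-a(Y)\dot Y,
\end{equation}
with the deterministic fields
\begin{equation}\label{eq:fields}
\begin{aligned}
A(x)&=\alpha\,\E Y-\E\nabla W_L(x-X), & a(y)&=\E\,\phi(y-X),\\
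B(y)&=-\E\nabla W_F(y-Y)-\E\nabla W_C(y-X),\qquad & b(y)&=\E[\phi(y-X)\dot X].
\end{aligned}
\end{equation}
For a limiting solution, every characteristic satisfies the corresponding equation in \eqref{eq:newton}, whatever its starting point.
\end{lemma}

\begin{proof}
For a discrete population, this is only a change of notation. Let $(\rho,u)$ be a fluid component, with $\xi$ frozen in the case of leaders. Along a characteristic $\gamma$,
\[
\frac{\rd}{\rd t}\rho(t,\gamma)=-(\rho\,\nabla\cdot u)(t,\gamma),\qquad \ddot\gamma=(\p_tu+u\cdot\nabla u)(t,\gamma).
\]
In particular, a characteristic that meets $\{\rho>0\}$ stays in this set. It exists on all of $[0,T]$ when $u$ is Lipschitz. In the remaining case, $u=u_F^N$ in Theorem \ref{thm:2}, the momentum equation gives
\begin{equation}\label{eq:crude}
|\ddot\gamma|\le C_N(1+|\dot\gamma|)
\end{equation}
in $\{\rho>0\}$, with the same conclusion. Thus the flow maps $\{\rho(0)>0\}$ diffeomorphically onto $\{\rho(t)>0\}$, and by Liouville's formula it pushes $\rho(0)$ forward to $\rho(t)$. The nonlocal terms are therefore the expectations in \eqref{eq:fields}, and the momentum equation divided by $\rho$ is \eqref{eq:newton}.
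\end{proof}

We record two consequences of the Lipschitz continuity of a limiting velocity $u(t,x,\xi)$. For followers, the variable $\xi$ is absent. If $\gamma_1,\gamma_2$ are characteristics with targets $\xi,\xi'$, then Gr\"onwall's lemma gives
\begin{equation}\label{eq:flow}
|\gamma_1(t)-\gamma_2(t)|+|\dot\gamma_1(t)-\dot\gamma_2(t)|\le C\big(|\gamma_1(0)-\gamma_2(0)|+|\xi-\xi'|\big).
\end{equation}
Since $\dot\gamma_1=u(t,\gamma_1,\xi)$, we also have, for every $(x,v)$,
\begin{equation}\label{eq:mod}
|v-u(t,x,\xi)|\le|v-\dot\gamma_1(t)|+C|x-\gamma_1(t)|.
\end{equation}

\subsection{Stability estimate for both sectors}

Consider three triples on one probability space:
\begin{itemize}
\item a solution $(X,\Xi,Y)$ of \eqref{eq:newton}--\eqref{eq:fields}, with fields $A,B,a,b$;
\item a second solution $(\bar X,\bar\Xi,\bar Y)$, with fields $\bar A,\bar B,\bar a,\bar b$;
\item \emph{tracers} $(\tilde X,\Xi,\tilde Y)$, which have the target of the first solution and solve \eqref{eq:newton} with the fields of the second.
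\end{itemize}
We define
\begin{gather*}
q:=|X-\tilde X|+|\dot X-\dot{\tilde X}|+|Y-\tilde Y|+|\dot Y-\dot{\tilde Y}|,\qquad Q(t):=\|q(t)\|_2,\\
\e:=\sup_{[0,T]}\E\big(|\tilde X-\bar X|+|\dot{\tilde X}-\dot{\bar X}|+|\tilde Y-\bar Y|\big),\qquad D(t):=Q(t)+\e.
\end{gather*}
The triangle inequality gives
\begin{equation}\label{eq:D}
\E\big(|X-\bar X|+|\dot X-\dot{\bar X}|+|Y-\bar Y|\big)\le D.
\end{equation}

\begin{proposition}\label{prop:stab}
Assume {\bf (A2)}--{\bf (A3)}, and let $D$ be bounded on $[0,T]$. Suppose that, for some $K$ and all $t\in[0,T]$, we have $|\dot{\tilde Y}|\le K$ and one of the following:
\begin{itemize}
\item[(a)] $\tilde X=\bar X$ and $\|\dot{\bar X}\|_2\le K$;
\item[(b)] $\|\dot{\bar X}\|_1\le K$, $\|\bar Y\|_2\le K$, $|\dot{\bar X}|\le K(1+|\bar X|)$, and {\bf (A4)} holds.
\end{itemize}
Then $D(t)\le CD(0)$ on $[0,T]$, where $C$ depends only on $d$, $T$, $K$, and the assumed bounds on the kernels.
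\end{proposition}

\begin{proof}
We first compare the fields at a common point. Set
\[
h(y):=\E\big[\big(\phi(y-X)-\phi(y-\bar X)\big)\dot{\bar X}\big],
\]
so that $b(y)-\bar b(y)-h(y)=\E[\phi(y-X)(\dot X-\dot{\bar X})]$. The kernels are bounded and Lipschitz, so \eqref{eq:D} yields
\begin{equation}\label{eq:diff}
|A-\bar A|+|B-\bar B|+|a-\bar a|+|b-\bar b-h|\le CD\qquad\text{on }\Omega.
\end{equation}
We claim that the deterministic function $h$, evaluated at the random point $Y$, satisfies
\begin{equation}\label{eq:h}
\|h(Y)\|_2\le CD.
\end{equation}

$\bullet$ Case (a): By the Cauchy--Schwarz inequality, $|h|\le\Lip(\phi)\|X-\tilde X\|_2\|\dot{\bar X}\|_2\le CD$.

$\bullet$ Case (b): If $\Omega=\T^d$, then $\dot{\bar X}$ is bounded, and $|h|\le CD$ follows from \eqref{eq:D}. Let $\Omega=\R^d$. By {\bf (A3)}--{\bf (A4)}, the map $z\mapsto z\phi(z)$ is Lipschitz. Hence the identity
\[
z'\big(\phi(z)-\phi(z')\big)=\big(z\phi(z)-z'\phi(z')\big)-(z-z')\phi(z)
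\]
gives $(1+|z'|)|\phi(z)-\phi(z')|\le C|z-z'|$. We take $z=y-X$ and $z'=y-\bar X$. Since $|\dot{\bar X}|\le K(1+|y|)(1+|z'|)$, we obtain $|h(y)|\le C(1+|y|)D$. We also have $|h|\le2K\|\phi\|_{L^\infty}$. As $\min\{1,r+s\}\le r+\sqrt s$ for $r,s\ge0$, it follows that
\begin{equation}\label{eq:trunc}
|h(Y)|\le C\min\{1,(1+|Y|)D\}\le C(1+|\bar Y|)D+C\sqrt{|Y-\bar Y|\,D}.
\end{equation}
Taking the $L^2$ norm and using $\|\bar Y\|_2\le K$ and \eqref{eq:D}, we get \eqref{eq:h}.

$\bullet$ Comparison of accelerations: Subtracting the equations for the tracers from \eqref{eq:newton} gives
\begin{align*}
\ddot X-\ddot{\tilde X}&=-(\dot X-\dot{\tilde X})-(X-\tilde X)+A(X)-\bar A(\tilde X),\\
\ddot Y-\ddot{\tilde Y}&=B(Y)-\bar B(\tilde Y)+b(Y)-\bar b(\tilde Y)-\big(a(Y)-\bar a(\tilde Y)\big)\dot{\tilde Y}-a(Y)(\dot Y-\dot{\tilde Y}).
\end{align*}
We write $A(X)-\bar A(\tilde X)=(A-\bar A)(X)+\bar A(X)-\bar A(\tilde X)$, and similarly for $B$, $b$, and $a$. The four barred fields are $C$-Lipschitz, where for $\bar b$ we use $\|\dot{\bar X}\|_1\le K$. Moreover, $|a|\le\|\phi\|_{L^\infty}$ and $|\dot{\tilde Y}|\le K$. By \eqref{eq:diff}, both right-hand sides are thus bounded by $C(q+D+|h(Y)|)$, and
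\[
q(t)\le q(0)+C\int_0^t\big(q+D+|h(Y)|\big)\,\rd s.
\]
Minkowski's inequality and \eqref{eq:h} give $D(t)\le D(0)+C\int_0^tD\,\rd s$, and Gr\"onwall's lemma concludes the proof.
\end{proof}

\subsection{Convergence of moments}

All the convergences in the two theorems will follow from the next elementary lemma. Let $S=\Omega$ or $S=\Omega\times\supp g$, and let $x$ denote the spatial component of $z\in S$.

\begin{lemma}\label{lem:weak}
Let $u(t,\cdot):S\to\R^d$ be Lipschitz, uniformly in $t\in[0,T]$, and let $\nu(t)$ be a $d_1$-continuous curve of probability measures on $S$. Let $f_n(t)$ be probability measures on $S\times\R^d$ with first marginals $\nu_n(t)$, and suppose that
\[
\delta_n^2:=\sup_{[0,T]}\Big(d_1^2(\nu_n,\nu)+\int|v-u(t,z)|^2\,\rd f_n\Big)\to0.
\]
Then $\Delta_n:=\sup_{[0,T]}\big|\int\Psi(x,v)\,\rd f_n-\int\Psi(x,u(t,z))\,\rd\nu\big|$ satisfies:
\begin{itemize}
\item[(i)] $\Delta_n\le C\Lip(\Psi)\,\delta_n$, if $\Psi$ is Lipschitz;
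\item[(ii)] $\Delta_n\le C_R\|\psi\|_{\calW^{1,\infty}}(\delta_n+\delta_n^2)$, if $\Psi=\psi(x)v$ or $\Psi=\psi(x)\,v\otimes v$, and $|u|\le R$ whenever $x\in\supp\psi$;
\item[(iii)] $\Delta_n\to0$, if $\Psi=\psi(x)$ with $\psi\in C_b(\Omega)$.
\end{itemize}
\end{lemma}

\begin{proof}
At each time, the difference is at most
\[
\int|\Psi(x,v)-\Psi(x,u(t,z))|\,\rd f_n+\Lip\big(z\mapsto\Psi(x,u(t,z))\big)\,d_1(\nu_n,\nu).
\]
This gives (i). In case (ii), the integrand is at most $C_R\|\psi\|_{L^\infty}(|v-u|+|v-u|^2)$, and the Lipschitz constants of $\psi u$ and $\psi\,u\otimes u$ are at most $C_R\|\psi\|_{\calW^{1,\infty}}$. For (iii), let $t_n\to t$. Both $\nu_n(t_n)$ and $\nu(t_n)$ converge to $\nu(t)$ in $d_1$, hence narrowly. Since this also holds along subsequences and $[0,T]$ is compact, $\Delta_n\to0$.
\end{proof}

\section{From particles to the micro-macro system}\label{sec:first}

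\begin{proof}[Proof of Theorem \ref{thm:1}]
We draw $i$ and $j$ uniformly and set
\[
X=x_i,\qquad \tilde X=\bar X=x_i^N,\qquad \Xi=\bar\Xi=\xi_i,\qquad Y=y_j.
\]
Fix an optimal coupling of $\varrho_F(0)$ and $\rho_F^N(0)$, and draw $\bar Y(0)$ from its conditional law given that the first coordinate is $y_j(0)$. Then $\E|Y(0)-\bar Y(0)|=d_1(\varrho_F(0),\rho_F^N(0))$. Let $\tilde Y$ and $\bar Y$ be the characteristics of $u_F^N$ starting at $Y(0)$ and $\bar Y(0)$. By Lemma \ref{lem:lag}, these three triples are as in Section \ref{sec:stab}.

We have $\tilde Y(0)=Y(0)$ and $\dot{\tilde Y}(0)=u_F^N(0,Y(0))$, and \eqref{eq:flow} gives $\e\le C\,\E|Y(0)-\bar Y(0)|$. Hence $D(0)^2\le C\calF^M(0)$. The function $Q$ is bounded because there are only finitely many pairs $(i,j)$.

We check case (a) of Proposition \ref{prop:stab}. The speed $|\dot{\tilde Y}|$ is bounded by $\|u_F^N\|_{L^\infty}$. Since $|\bar A|\le|\E\bar Y|+\|\nabla W_L\|_{L^\infty}\le C$, equation \eqref{eq:newton} and Gr\"onwall's lemma give
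\[
|\dot{\bar X}(t)|\le C\big(1+|\bar X(0)|+|\dot{\bar X}(0)|+|\Xi|\big),
\]
so $\|\dot{\bar X}\|_2\le C$. The proposition now yields $D(t)^2\le C\calF^M(0)$.

The first term of $\calF^M(t)$ is at most $D(t)^2$ by \eqref{eq:D}. The second is at most $CQ(t)^2$ by \eqref{eq:mod} with $\gamma_1=\tilde Y$. The third is at most $Q(t)^2$ by definition. This proves \eqref{eq:est1}.

The convergences follow from Lemma \ref{lem:weak} with $S=\Omega$, $f_n=\frac1M\sum_j\delta_{(y_j,w_j)}$, $\nu=\rho_F^N$, and $u=u_F^N$. Indeed, $u$ is bounded, and $\nu$ is $d_1$-continuous because $\E|\dot{\bar Y}|\le C$.
\end{proof}

\section{From the micro-macro system to the two-fluid system}\label{sec:second}

\begin{proof}[Proof of Theorem \ref{thm:2}]
We may assume $\calG^N(0)<\infty$. We draw $i$ uniformly and set $(X,\Xi)=(x_i^N,\xi_i)$. We let $Y$ be the characteristic of $u_F^N$ with $Y(0)$ drawn from $\rho_F^N(0)$. As in Section \ref{sec:first}, we draw $(\bar X(0),\bar\Xi)$ from $\bar\sigma(0)$ and $\bar Y(0)$ from $\bar\rho_F(0)$ using optimal couplings, so that
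\begin{equation}\label{eq:opt}
\E\big(|X(0)-\bar X(0)|+|\Xi-\bar\Xi|\big)=d_1(\sigma^N(0),\bar\sigma(0)),\qquad \E|Y(0)-\bar Y(0)|=d_1(\rho_F^N(0),\bar\rho_F(0)).
\end{equation}
Let $\tilde X$ and $\bar X$ be the characteristics of $\bar u_L(\cdot,\cdot,\Xi)$ and $\bar u_L(\cdot,\cdot,\bar\Xi)$ starting at $X(0)$ and $\bar X(0)$. Let $\tilde Y$ and $\bar Y$ be the characteristics of $\bar u_F$ starting at $Y(0)$ and $\bar Y(0)$. Lemma \ref{lem:lag} again places us in the setting of Section \ref{sec:stab}.

The tracers start at the positions of the agents, so
\[
Q(0)\le\|\dot X(0)-\bar u_L(0,X(0),\Xi)\|_2+\|\dot Y(0)-\bar u_F(0,Y(0))\|_2.
\]
Together with \eqref{eq:flow} and \eqref{eq:opt}, this gives $D(0)^2\le C\calG^N(0)$. For each fixed $N$, the function $Q$ is bounded. Indeed, there are finitely many pairs $(X,\tilde X)$, the velocity $\dot{\tilde Y}$ is bounded, and \eqref{eq:crude} gives $\sup_t|\dot Y|\le C_N'(1+|\dot Y(0)|)\in L^2$.

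We check case (b) of Proposition \ref{prop:stab}. The bounds on $|\dot{\tilde Y}|$ and $\|\bar Y\|_2$ are hypotheses. The assumptions on $\bar u_L$ give $|\bar u_L(t,x,\xi)|\le C(1+|x|)$, and hence
\begin{equation}\label{eq:growth}
|\dot{\bar X}(t)|\le C(1+|\bar X(t)|)\le C(1+|\bar X(0)|).
\end{equation}
The right-hand side is integrable, since $\bar\sigma(0)$ has a finite first moment. The proposition now yields $D(t)^2\le C\calG^N(0)$.

By \eqref{eq:D} and \eqref{eq:opt}, the two Wasserstein distances in $\calG^N(t)$ are at most $D(t)+d_1(\sigma^N(0),\bar\sigma(0))$. By \eqref{eq:mod} with $\gamma_1=\tilde X$ and with $\gamma_1=\tilde Y$, the two modulated energies are at most $CQ(t)^2$. This proves \eqref{eq:est2}.

Finally, we apply Lemma \ref{lem:weak} twice. For the followers, we take $f_n=\rho_F^N\delta_{u_F^N}$, $\nu=\bar\rho_F$, and $u=\bar u_F$. For the leaders, we take $S=\Omega\times\supp g$, $f_n=\frac1N\sum_i\delta_{(x_i^N,\xi_i,v_i^N)}$, $\nu=\bar\sigma$, and $u=\bar u_L$. Both curves $\nu$ are $d_1$-continuous because $\E|\dot{\bar X}|+\E|\dot{\bar Y}|\le C$. Part (ii) applies to every $\psi\in C_c^1(\Omega)$ because $\bar u_L$ is locally bounded in $x$. This gives all the stated convergences.
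\end{proof}

\begin{remark}
The proof does not require the approximating followers to form a fluid. Taking $Y=y_j$ compares \eqref{eq:mimi} directly with \eqref{eq:mama}. One obtains \eqref{eq:est2}, with the microscopic leaders and the empirical versions of the two follower terms, with a constant independent of $N$ and $M$. Thus the two limits may be taken simultaneously, at any relative rate.
\end{remark}

\begin{remark}
If $\bar r_L(0)$ has compact support, then $\dot{\bar X}$ is bounded by \eqref{eq:growth}, and \eqref{eq:h} follows as on the torus. In this case Theorem \ref{thm:2} holds without {\bf (A4)}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACPS} G. Albi, Y.-P. Choi, M. Piu, and S. Song, Micro-macro and macro-macro limits for controlled leader-follower systems, arXiv:2508.04020.

\bibitem{BH} W. Braun and K. Hepp, The Vlasov dynamics and its fluctuations in the $1/N$ limit of interacting classical particles, Comm. Math. Phys. 56 (1977), 101--113.

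\bibitem{CCR} J. A. Ca\~nizo, J. A. Carrillo, and J. Rosado, A well-posedness theory in measures for some kinetic models of collective motion, Math. Models Methods Appl. Sci. 21 (2011), 515--539.

\bibitem{CC} J. A. Carrillo and Y.-P. Choi, Mean-field limits: from particle descriptions to macroscopic equations, Arch. Ration. Mech. Anal. 241 (2021), 1529--1573.

\bibitem{CCT} J. A. Carrillo, Y.-P. Choi, and E. Tadmor, Lagrangian formulation and Eulerian closure in alignment dynamics, arXiv:2604.10253.

\bibitem{D} R. L. Dobrushin, Vlasov equations, Funct. Anal. Appl. 13 (1979), 115--123.

\bibitem{FPR} M. Fornasier, B. Piccoli, and F. Rossi, Mean-field sparse optimal control, Philos. Trans. Roy. Soc. A 372 (2014), 20130400.

\bibitem{LP} D. Lazarovici and P. Pickl, A mean field limit for the Vlasov--Poisson system, Arch. Ration. Mech. Anal. 225 (2017), 1201--1231.

\bibitem{NP} R. Natalini and T. Paul, On the mean field limit for Cucker--Smale models, Discrete Contin. Dyn. Syst. Ser. B (2022), arXiv:2011.12584.

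\bibitem{PT} T. Paul and E. Tr\'elat, Mean field, hydrodynamic and graph limits for deterministic interacting particle systems: a survey with quantitative estimates, arXiv:2209.08832.

\bibitem{S} S. Serfaty, Mean field limit for Coulomb-type flows, with an appendix by M. Duerinckx and S. Serfaty, Duke Math. J. 169 (2020), 2887--2935.

\bibitem{Sz} A.-S. Sznitman, Topics in propagation of chaos, in \'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX, Lecture Notes in Math. 1464, Springer, 1991, 165--251.

\bibitem{V} C. Villani, Optimal Transport: Old and New, Springer, 2009.

\end{thebibliography}

\end{document}
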